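\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\CP{\mathbb{CP}}

\begin{document}
\title[Closed Cauchy-Riemann strings]{A convexity proof of the classification
of closed Cauchy-Riemann strings in the $3$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Musso and Salis showed that the closed critical curves of the cr-strain
functional with non-constant curvature are classified by the rational points of
a planar domain. A short, self-contained proof is given. By a residue
computation, the period map is, up to an affine change, the gradient of a
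strictly convex function. No identities or estimates for elliptic integrals are
used. The Euler-Lagrange equation, the wave number and the linking numbers are
obtained along the way.
\end{abstract}
\maketitle

\section{Introduction}

A Legendrian curve in the Cauchy-Riemann (cr) $3$-sphere carries an invariant
cubic form $a\,dt^3$, and its {\it total strain} is $\int|a|^{1/3}dt$. The curve
is a {\it cycle} if $a\equiv0$, and is {\it generic} if $a$ has no zeros. A
generic curve has a natural parameter and a {\it cr-curvature} $\kappa$. A
{\it string} is a generic critical curve of the total strain whose curvature is
periodic and not constant. Two curves are {\it equivalent} when some
cr-transformation carries the trajectory of one onto that of the other.

This variational problem was studied by Musso and Salis \cite{MS}. We keep their
lettering of the results. The main one is the classification, Theorem B, and our
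purpose is to give it a simpler proof.
\medskip

\noindent{\bf Theorem A.} {\it The critical curves of the total strain are the
cycles and the generic curves satisfying $\kappa'''+8\kappa\kappa'=0$.}
\medskip

\noindent In \cite{MS} this equation is written in an arbitrary parameter, as the
vanishing of a {\it stress tensor}. We use only the natural parameter.
\medskip

\noindent{\bf Theorem B.} {\it The period map induces a bijection from the set of
equivalence classes of closed strings onto $\mathcal M\cap\Q^2$, where}
$$\mathcal M=\{(x,y)\in\R^2:\ x^2+xy+y^2<1/4,\ \ x>y,\ \ x+y>1/2\}.$$

\noindent The point attached to a closed string is its {\it modulus}. It has the
following meaning.\footnote{In the arXiv version of \cite{MS}, the definition of
${\mathtt h}_j/{\mathtt k}_j$ has the two coordinates of the modulus
interchanged. The convention used here is the one that agrees with the tables
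there.}
\medskip

\noindent{\bf Theorem C.} {\it For a closed string of modulus $(x,y)$, write
$x+2y={\mathtt h}_1/{\mathtt k}_1$ and $x-y={\mathtt h}_2/{\mathtt k}_2$ in lowest
terms, and put ${\mathtt n}={\rm lcm}({\mathtt k}_1,{\mathtt k}_2)$. The symmetry
group of the string is cyclic of order ${\mathtt n}>1$ and lies in exactly one
maximal torus. The string avoids the two singular orbits of this torus, and links
them ${\mathtt n}{\mathtt h}_2/{\mathtt k}_2$ and
$-{\mathtt n}{\mathtt h}_1/{\mathtt k}_1$ times.}
\medskip

The difficulty in Theorem B is to show that the period map, a pair of complete
elliptic integrals of the third kind, is a diffeomorphism onto $\mathcal M$. In
\cite{MS}, the only proof we know of, the Jacobian, the injectivity and the image
are handled separately, through a long series of derivatives, limits and bounds
for these integrals. Analogous theorems in conformal geometry are found in
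\cite{MN} and, with a proof again based on monotonicity, in \cite{Mu}.

We take as parameters the roots $\mu_j$ of a cubic $P$. The periods are integrals
over the bounded real oval of the curve $Y^2=P(z)-1$, and Cauchy's theorem moves
them to the unbounded one. There they make sense for all real $\mu_j$, and they
are the partial derivatives of
$$F(\mu)=\frac1\pi\int_0^{\pi/2}
\big(\text{largest root of }P(z)=\sec^2\phi\big)\,d\phi .$$
The function $F$ is convex and grows like $\frac12\max\mu_j$, so its gradient is a
diffeomorphism onto a triangle. The ellipse that cuts $\mathcal M$ out comes from
the cubics for which $P-1$ has a double root, and there the integrals are
elementary.

Several ingredients are borrowed. The invariants of Section \ref{S2}, the closure
criterion of Theorem \ref{closure} and the use of the momentum in Theorem A are
from \cite{MS}. We reprove them with scalar operators in place of moving frames.
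These operators are the Lax pair of the KdV equation \cite{Lax}, and their common
eigenfunctions are Hermite's solutions of the Lam\'e equation
\cite[Ch.~XXIII]{WW}. For other links between Legendrian curves and KdV, see
\cite{CI}. The integrals over the unbounded oval turn out to be the angles of
Lawlor's special Lagrangian necks, and Proposition \ref{P1} is a known fact about
them \cite{Law,Har,JLT}. We prove it in full, by the standard device of minimizing
a convex potential. Integrals of the same form as the periods, and their limiting
values, also occur in Joyce's work on evolving quadrics \cite[\S5]{Jo}. What we
add is the reduction of Theorem B to Lawlor's angles, and its completion by means
of $F$.

Section \ref{S2} sets up the invariants, and Section \ref{S3} proves Theorem A.
Section \ref{S4} decides which strings close up. Section \ref{S5} contains the
convexity argument and ends the proof of Theorem B. Theorem C is deduced in Section
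\ref{S6}. No result of \cite{MS} is assumed.

\section{Preliminaries}\label{S2}

\subsection{The sphere}
Give $\C^3$ the Hermitian form
$\langle{\bf z},{\bf w}\rangle=i(\bar z^1w^3-\bar z^3w^1)+\bar z^2w^2$, which has
signature $(2,1)$ and determinant $-1$. The cr-sphere $\mathcal S\subset\CP^2$ is
the set of null lines. Its contact form is
$\zeta=-i\langle{\bf z},d{\bf z}\rangle/\|{\bf z}\|^2$, where $\|\cdot\|$ is the
Euclidean norm. The cr-transformations are induced by the special unitary group
${\rm G}$ of the form.

\subsection{Legendrian curves}
An immersion $\gamma=[\Gamma]$ of an interval in $\mathcal S$ is {\it Legendrian}
if $\langle\Gamma,\Gamma'\rangle=0$. A lift $\Gamma$ is {\it normalized} if
$\det(\Gamma,\Gamma',\Gamma'')=i$. For such a lift put
$a={\rm Im}\langle\Gamma''',\Gamma''\rangle$ and
$b=\frac12\langle\Gamma'',\Gamma''\rangle$.

\begin{lemma}\label{lift}
A Legendrian curve has a normalized lift, unique up to a cube root of $1$. This
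lift satisfies
\begin{gather}
\langle\Gamma',\Gamma'\rangle=1,\qquad\langle\Gamma,\Gamma''\rangle=-1,\qquad
\langle\Gamma',\Gamma''\rangle=0,\label{gram}\\
\Gamma'''+2b\Gamma'+b'\Gamma=ia\Gamma.\label{ode}
\end{gather}
The form $a\,dt^3$ is independent of the parameter. Any two smooth real functions
$a,b$ come from a normalized lift, which is unique up to ${\rm G}$.
\end{lemma}

\begin{proof}
For any lift, $v=\langle\Gamma',\Gamma'\rangle=-\langle\Gamma,\Gamma''\rangle$ is
positive, since $\Gamma'\in\Gamma^\perp\setminus\C\Gamma$. The Gram determinant of
$\Gamma,\Gamma',\Gamma''$ is $-v^3$, so $|\det(\Gamma,\Gamma',\Gamma'')|^2=v^3$.
Multiplying $\Gamma$ by a function $f$ multiplies
$\det(\Gamma,\Gamma',\Gamma'')$ by $f^3$. This gives the first claim, and $v=1$ for
a normalized lift.

Differentiating the normalization gives $\Gamma'''=p\Gamma+q\Gamma'$ for some
functions $p,q$. Hence $\langle\Gamma,\Gamma'''\rangle=0$, and the derivative of
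$\langle\Gamma,\Gamma''\rangle=-1$ is $\langle\Gamma',\Gamma''\rangle=0$. Then
$q=\langle\Gamma',\Gamma'''\rangle=-2b$ and
$-\bar p=\langle\Gamma''',\Gamma''\rangle=b'+ia$, which is \eqref{ode}.

A normalized lift of $\gamma\circ h$ is $(\Gamma\circ h)/h'$. Among the products
$\langle\Gamma^{(j)},\Gamma^{(k)}\rangle$ with $j\le3$, $k\le2$, only
$\langle\Gamma''',\Gamma''\rangle$ can be non-real. So $a$ is replaced by
$h'^3\,a\circ h$.

Finally, for ${\bf B}=(\Gamma,\Gamma',\Gamma''+b\Gamma)$, equation \eqref{ode} reads
${\bf B}'={\bf B}K$, and the Gram matrix of ${\bf B}$ is $J$, where
$$K=\begin{pmatrix}0&-b&ia\\1&0&-b\\0&1&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&0&-1\\0&1&0\\-1&0&0\end{pmatrix}.$$
As ${\rm tr}\,K=0$ and $K^*J+JK=0$, this linear system preserves the conditions of
having determinant $i$ and Gram matrix $J$. The initial values that meet these
conditions form the ${\rm G}$-orbit of ${\rm diag}(1,1,i)$. The last claim follows.
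\end{proof}

\begin{defn}
The {\it natural parameter} $s$ of a generic curve is the one for which $a=1$. It
is unique up to translation. In this parameter $\kappa=b$ is the
{\it cr-curvature}. Strings are always parameterized by $s\in\R$, and
{\it closed} means periodic.
\end{defn}

\section{The strain functional}\label{S3}

A variation of $\gamma$ through Legendrian curves is {\it admissible} if its
variational field has compact support and the strain over this support is
differentiable at the initial curve. The curve is {\it critical} if the derivative
is always zero.

For a generic curve put $u=-2\kappa/3$, $D=d/ds$, and
$$L=D^3-3uD-\tfrac32u'-i,\qquad H=D^2-2u .$$
The operator $L$ is formally skew-adjoint. By \eqref{ode}, the components of
$\Gamma$ are a basis of $\ker L$. Expanding the commutator gives
\begin{equation}\label{lax}
[L,H]=-\tfrac12(u'''-12uu')=\tfrac13(\kappa'''+8\kappa\kappa').
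\end{equation}

\begin{proof}[Proof of Theorem A]
{\bf Step I.} Let $\gamma$ be generic, and denote by a dot the derivative along an
admissible variation. Off the support of $\dot\gamma$ we have
$\dot\Gamma=f\Gamma$, and the normalization forces $f=0$. So $\dot\Gamma$, $\dot a$
and $\dot b$ vanish there. By \eqref{ode},
$L\dot\Gamma=(i\dot a-\dot b')\Gamma-2\dot b\Gamma'$, and \eqref{gram} gives
$$\langle H\Gamma,L\dot\Gamma\rangle=\dot b'-i\dot a .$$
Integrate by parts, using $LH\Gamma=[L,H]\Gamma$. The derivative of the strain is
$$\frac13\int\dot a\,ds=\frac1{3i}\int[L,H]\,\langle\Gamma,\dot\Gamma\rangle\,ds
=\frac19\int(\kappa'''+8\kappa\kappa')\,\|\Gamma\|^2\zeta(\dot\gamma)\,ds .$$
Thus the solutions of $\kappa'''+8\kappa\kappa'=0$ are critical.

Conversely, suppose that $\kappa'''+8\kappa\kappa'$ has no zero on a short embedded
arc. Let $f\ge0$ be a bump function on $\mathcal S$ that is positive at some point
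of the arc and vanishes near its ends. There is a contact vector field $X$ with
$\zeta(X)=f$, supported in the support of $f$ \cite[\S2.3]{Ge}. Move the arc by the
flow of $X$, and keep the rest of the curve fixed. The last integral is then
non-zero, so $\gamma$ is not critical.

\noindent{\bf Step II} (not needed for Theorem B). A cycle minimizes the strain, so
it is critical. Let $\gamma(t)$ be any other critical curve, with normalized lift
$\Gamma_0(t)$, and let $I$ be a component of $\{a\neq0\}$. On $I$, the natural
parameterization has normalized lift $\Gamma=a^{1/3}\Gamma_0$, and $[L,H]=0$ by
Step I. So $H$ preserves $\ker L$, that is, $H\Gamma=\mathfrak m\Gamma$ for a
constant matrix $\mathfrak m$. By \eqref{gram},
$a^{2/3}\langle\mathfrak m\Gamma_0,\Gamma_0\rangle=-1$ on $I$. Hence $a$ cannot
vanish at an end point of $I$, and $\gamma$ is generic.
\end{proof}

\section{Closed critical curves}\label{S4}

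\subsection{The cubic of a string}
For a string $u'''=12uu'$. Integrating twice, we get a unique real cubic
$P(z)=z^3+c_1z+c_0$ such that
\begin{equation}\label{first}
u'^2=4(P(u)-1),\qquad u''=2P'(u).
\end{equation}
These equations have a non-constant periodic solution exactly when $P-1$ has three
distinct real roots $e_1<e_2<e_3$. We then call $P$ {\it oscillatory}. The solution
is unique up to translation, and in a least period $\omega$ it goes once from $e_1$
to $e_2$ and back.

\begin{lemma}\label{cubic}
Strings with the same trajectory differ by a translation of $s$. The map
$\gamma\mapsto P$ is a bijection from the equivalence classes of strings onto the
oscillatory cubics.
\end{lemma}

\begin{proof}
Let $\gamma,\tilde\gamma$ have the same trajectory. Cover $\R$ by countably many
compact intervals $I_k$, near each of which $\tilde\gamma$ is an embedding. By
Baire's theorem, one of the closed sets $\gamma^{-1}(\tilde\gamma(I_k))$ contains an
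open interval. There $\gamma=\tilde\gamma\circ h$ with $h$ smooth, and $h'^3=1$ by
Lemma \ref{lift}. So $\gamma(s)=\tilde\gamma(s+c)$ on an interval. Uniqueness for
$u'''=12uu'$ and for \eqref{ode} extends this to $\R$. In particular, equivalent
strings have the same cubic. The map is bijective by the last claim of Lemma
\ref{lift} and Step I above.
\end{proof}

\subsection{The closure conditions}
If an oscillatory cubic has three distinct real roots $\mu_j$, its graph shows that
$\mu_1<e_1<e_2<\mu_2<\mu_3<e_3$. In this case we put
\begin{equation}\label{Theta}
\Theta_j=\frac1{2\pi}\int_0^\omega\frac{ds}{\mu_j-u}
=\frac1{2\pi}\int_{e_1}^{e_2}\frac{dz}{(\mu_j-z)\sqrt{P(z)-1}} .
\end{equation}
By \eqref{first}, $\sum_j(\mu_j-u)^{-1}=-P'(u)/P(u)=-(\arctan(u'/2))'$. Therefore
$\Theta_1+\Theta_2+\Theta_3=0$.

\begin{thm}\label{closure}
A string is closed if and only if its cubic has three distinct real roots and
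$\Theta_2,\Theta_3\in\Q$.
\end{thm}

\begin{proof}
For $z\in\C\setminus[e_1,e_2]$ put
$$\rho=\frac{i-u'/2}{z-u},\qquad\psi_z(s)=\exp\int_0^s\rho\,ds,\qquad
\Phi(z)=\frac1{2\pi}\int_0^\omega\frac{ds}{z-u}.$$
Since $u$ retraces a segment, $\int_0^\omega u'(z-u)^{-1}ds=0$. Hence
\begin{equation}\label{floquet}
\psi_z(s+\omega)=e^{2\pi i\Phi(z)}\psi_z(s).
\end{equation}
By \eqref{first} and Taylor's formula for $P$ at $u$,
$$\rho'+\rho^2=-\frac{P(u)+P'(u)(z-u)}{(z-u)^2}=2u+z-\frac{P(z)}{(z-u)^2}.$$
Moreover $L=D(H-z)+(z-u)(D-\rho)$. Consequently
\begin{equation}\label{eigen}
(H-z)\psi_z=-P(z)\frac{\psi_z}{(z-u)^2},\qquad
L\psi_z=-P(z)\,D\Big(\frac{\psi_z}{(z-u)^2}\Big).
\end{equation}
No root of $P$ lies in $[e_1,e_2]$, where $P\ge1$. So $\psi_z\in\ker L$ at every
root $z$ of $P$, and also $\partial_z\psi_z\in\ker L$ at a multiple root.

Suppose that $\gamma$ has period $T$. By Lemma \ref{lift}, $\Gamma$ has period $3T$,
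so every element of $\ker L$ is bounded on $\R$. If $z$ is not real, then
${\rm Im}\,\Phi(z)\ne0$, and $\psi_z$ is unbounded by \eqref{floquet}. If $z$ is
real, then $\Phi'(z)<0$ and $|\partial_z\psi_z(n\omega)|=2\pi|n\Phi'(z)|$ for
$n\in\Z$, so $\partial_z\psi_z$ is unbounded. Hence the roots of $P$ are real and
simple.

Now take any string whose cubic has real simple roots. By \eqref{eigen}, the
functions $\psi_{\mu_j}$ are eigenfunctions of $H$ with distinct eigenvalues, so
they are a basis of $\ker L$. Thus
\begin{equation}\label{param}
\Gamma=\psi_{\mu_1}C_1+\psi_{\mu_2}C_2+\psi_{\mu_3}C_3
\end{equation}
for a constant basis $C_1,C_2,C_3$ of $\C^3$. A period of $\gamma$ is a period of
$u$, so it has the form $n\omega$. By \eqref{floquet}, $n\omega$ is a period of
$\gamma$ exactly when all the numbers $n(\Theta_j-\Theta_k)$ are integers. As
$\sum\Theta_j=0$, such an $n\geq1$ exists exactly when $\Theta_2,\Theta_3\in\Q$.
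\end{proof}

\section{The period map}\label{S5}

For $\mu\in\R^3$ write $P(z)=\prod_j(z-\mu_j)$, and put
$$V=\{\mu:\mu_1+\mu_2+\mu_3=0\},\qquad W=\{\mu\in V:\mu_1<\mu_2<\mu_3\}.$$
For $\mu\in W$, let $\beta(\mu)>0$ be the maximum of $P$ on $[\mu_1,\mu_2]$. The
cubic is oscillatory exactly when $\beta(\mu)>1$.

\begin{defn}
The {\it period map} is $\Theta=(\Theta_2,\Theta_3)$, defined by \eqref{Theta} on
$\mathcal D=\{\mu\in W:\beta(\mu)>1\}$.
\end{defn}

This is the period map of \cite{MS} in other coordinates. The characters used there
are $\ell=\sqrt{e_3-e_1}$ and $m=(e_2-e_1)/(e_3-e_1)$, and the eigenvalues
$\lambda_j$ are $2\mu_j$. By Lemma \ref{cubic} and Theorem \ref{closure}, the classes
of closed strings correspond bijectively to the points of $\Theta^{-1}(\Q^2)$. So
Theorem B follows from the next statement.

\begin{thm}\label{diffeo}
The map $\Theta$ sends $\mathcal D$ diffeomorphically onto $\mathcal M$.
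\end{thm}

For any $\mu\in\R^3$, let $e$ be the largest real root of $P-1$, and put
\begin{equation}\label{theta}
\theta_j(\mu)=\frac1{2\pi}\int_e^\infty\frac{dz}{(z-\mu_j)\sqrt{P(z)-1}},
\qquad(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(-1,1,1).
\end{equation}
We show that $\theta=(\theta_1,\theta_2,\theta_3)$ is a diffeomorphism on $V$, that
it extends $\Theta$ up to an affine change, and that $\mathcal D$ has the right
image.

\begin{prop}\label{P1}
The map $\theta$ is a diffeomorphism of $V$ onto the open triangle
$\Delta=\{t\in\R^3:t_j>0,\ \sum t_j=1/2\}$. It sends $W$ onto
$\{t\in\Delta:t_1<t_2<t_3\}$.
\end{prop}

\begin{proof}
For $0\le\phi<\pi/2$, let $R=R(\mu,\phi)$ be the unique solution of
\begin{equation}\label{R}
\sum_j\log(R-\mu_j)=2\log\sec\phi,\qquad R>\max\mu_j .
\end{equation}
Since $R\le\max\mu_j+\sec^{2/3}\phi$, the integral
$$F(\mu)=\frac1\pi\int_0^{\pi/2}R(\mu,\phi)\,d\phi$$
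converges, and $F(\mu)\ge\frac12\max\mu_j$. Put $w_j=1/(R-\mu_j)$ and $w=\sum w_j$.
Differentiating \eqref{R} once and twice in $\mu$, in a direction $\xi$, gives
\begin{equation}\label{dR}
\partial_\xi R=\frac1w\sum_jw_j\xi_j,\qquad
\partial_\xi^2R=\frac1w\sum_jw_j^2(\partial_\xi R-\xi_j)^2 .
\end{equation}
All $\mu$-derivatives of $R$ are polynomials in the $w_j$ and the $w_j/w$. As
$R\ge e>\max\mu_j$, they are bounded in $\phi$, locally uniformly in $\mu$. So $F$ is
smooth and may be differentiated under the integral sign. By \eqref{dR},
$\partial_\xi^2F>0$ unless $\xi_1=\xi_2=\xi_3$. Thus $F|_V$ has positive definite
Hessian.

Substitute $z=R(\mu,\phi)$ in \eqref{theta}. Then $\sqrt{P(z)-1}=\tan\phi$ and
$w\,dz=2\tan\phi\,d\phi$, so that
$$\theta_j=\frac1\pi\int_0^{\pi/2}\frac{w_j}{w}\,d\phi
=\frac{\partial F}{\partial\mu_j}.$$
Hence $\theta$ takes values in $\Delta$, and $\theta|_V$ is a local diffeomorphism.
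Given $t\in\Delta$, the strictly convex function
$$F(\mu)-t\cdot\mu\ \ge\ \sum_jt_j\big(\max_k\mu_k-\mu_j\big)$$
tends to $+\infty$ as $\mu\to\infty$ in $V$. It therefore has exactly one critical
point on $V$. Since $\theta(\mu)-t\in V$, its critical points are the solutions of
$\theta(\mu)=t$. So $\theta:V\to\Delta$ is bijective. Finally, by \eqref{theta},
$\theta_j-\theta_k$ has the sign of $\mu_j-\mu_k$.
\end{proof}

\begin{remark}
With $z=e+r^2$ and $a_j=1/(e-\mu_j)$, the numbers $2\pi\theta_j$ become Lawlor's
angles
$\int_\R a_j|r|\,(1+a_jr^2)^{-1}\big(\prod_k(1+a_kr^2)-1\big)^{-1/2}dr$.
\end{remark}

\begin{prop}\label{P2}
On $\mathcal D$ we have $\Theta_j=\varepsilon_j/2-\theta_j$.
\end{prop}

\begin{proof}
On the closed upper half-plane let $Y(z)=\prod_k\sqrt{z-e_k}$, with principal square
roots. Then $Y^2=P-1$. On the intervals $(-\infty,e_1)$, $(e_1,e_2)$, $(e_2,e_3)$,
$(e_3,\infty)$, the function $Y$ is a positive multiple of $-i$, $-1$, $i$, $1$
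respectively. In particular $Y(\mu_j)=i\varepsilon_j$. The function
$1/((z-\mu_j)Y)$ is $O(|z|^{-5/2})$ at infinity and has integrable singularities at
the $e_k$. So Cauchy's theorem gives
$${\rm p.v.}\int_{-\infty}^{\infty}\frac{dz}{(z-\mu_j)Y(z)}
=\frac{\pi i}{Y(\mu_j)}=\pi\varepsilon_j .$$
Only $(e_1,e_2)$ and $(e_3,\infty)$ contribute to the real part of the left side.
They contribute $2\pi\Theta_j$ and $2\pi\theta_j$.
\end{proof}

For all $\mu\in V$ put $x_j=\varepsilon_j/2-\theta_j$, so that $\sum x_j=0$, and put
$\Psi=(x_2,x_3)$. By Proposition \ref{P2}, $\Psi=\Theta$ on $\mathcal D$. If
$\Psi=(x,y)$, then $\theta=(x+y-\frac12,\frac12-x,\frac12-y)$. So, by Proposition
\ref{P1}, $\Psi$ is a diffeomorphism of $W$ onto the triangle
$$\mathcal T=\{(x,y):x+y>1/2,\ \ x>y,\ \ 2x+y<1\}.$$
Let $Q=x^2+xy+y^2$. Since $4Q\geq(2x+y)^2$, we have
$\mathcal M=\mathcal T\cap\{Q<1/4\}$. The following proposition therefore completes
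the proof of Theorem \ref{diffeo}, and with it that of Theorem B.

\begin{prop}\label{P3}
$\Psi(\mathcal D)=\mathcal T\cap\{Q<1/4\}$.
\end{prop}

\begin{proof}
{\bf Step I.} We show that $\Psi$ maps $\{\beta=1\}$ into the ellipse $Q=1/4$. If
$\beta(\mu)=1$, then $P(z)-1=(z-c)^2(z-e)$ with $\mu_1<c<\mu_2$. For $r<e$ we have
$\int_e^\infty(z-r)^{-1}(z-e)^{-1/2}dz=\pi/\sqrt{e-r}$. So partial fractions give
$$\theta_j=\frac1{2(\mu_j-c)}\Big(\frac1{\sqrt{e-\mu_j}}-\frac1{\sqrt{e-c}}\Big).$$
From $P(\mu_j)=0$ we get $(\mu_j-c)\sqrt{e-\mu_j}=\varepsilon_j$. Hence
\begin{equation}\label{edge}
x_j=\frac1{2\sqrt{e-c}\,(\mu_j-c)} .
\end{equation}
Now $\sum(\mu_j-c)^{-2}=-(\log P)''(c)=2(e-c)$, and so $2Q=\sum x_j^2=1/2$.

\noindent{\bf Step II.} Every $(x,y)\in\mathcal T$ with $Q=1/4$ arises in this way.
Note that $x>y>0$. Let $k^3=xy(x+y)$ and
$$\mu=\Big(c-\frac k{x+y},\ c+\frac kx,\ c+\frac ky\Big),$$
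with $c$ chosen so that $\mu\in V$. Then $\mu_1<c<\mu_2<\mu_3$, $P(c)=1$ and
$P'(c)=0$, so $\beta(\mu)=1$. By \eqref{edge}, $\Psi(\mu)$ is a positive multiple of
$(x,y)$. Both points lie on the ellipse, so they coincide.

\noindent{\bf Conclusion.} Thus $\Psi$ maps $W\setminus\{\beta=1\}$ bijectively onto
$\mathcal T\setminus\{Q=1/4\}$. The function $\beta$ is continuous, positive and
homogeneous of degree $3$ on the convex cone $W$. So the sets $\{\beta<1\}$ and
$\mathcal D$ are connected, and each is mapped to one side of the ellipse. The first
has $0$ in its closure, and $\Psi(0)=(1/3,1/3)$ by symmetry. There $Q=1/3$, so the
first set is mapped outside the ellipse. The part of $\mathcal T$ inside the ellipse
is not empty, as it contains $(1/3,1/5)$. It must then be the image of $\mathcal D$.
\end{proof}

\section{Quantization}\label{S6}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{lift}, $\Gamma(s+\omega)={\bf A}\Gamma(s)$ for some
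${\bf A}\in{\rm G}$. By \eqref{floquet} and \eqref{param},
${\bf A}C_j=e^{2\pi i\Theta_j}C_j$. These eigenvalues equal $-e^{-2\pi i\theta_j}$,
so they are distinct. Hence the basis $C_j$ is orthogonal, and the cr-transformation
$[{\bf A}]$ lies in the maximal torus that is diagonal in this basis. It lies in no
other, because the Lie algebra of any torus containing $[{\bf A}]$ commutes with
${\bf A}$.

By Lemma \ref{cubic}, a symmetry of $\gamma$ acts by a translation of $s$, which must
be a period of $u$. So $[{\bf A}]$ generates the symmetry group. Since
$\Theta_2-\Theta_3=x-y$ and $\Theta_1-\Theta_3=-(x+2y)$, its order is ${\mathtt n}$,
and $\gamma$ has least period ${\mathtt n}\omega$. As ${\bf A}$ is not scalar,
${\mathtt n}>1$.

Next, $|\psi_{\mu_j}|^2$ is a positive constant times $\varepsilon_j(\mu_j-u)$, and
$u$ is not constant. So $\langle\Gamma,\Gamma\rangle=0$ forces the numbers
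$\varepsilon_j\langle C_j,C_j\rangle$ to have, up to a common sign, the signs of
$\mu_3-\mu_2$, $\mu_1-\mu_3$, $\mu_2-\mu_1$. The signature being $(2,1)$, the vectors
$C_1,C_2$ are positive and $C_3$ is negative. After rescaling the $C_j$, the sphere
$\mathcal S$ becomes $|v_1|^2+|v_2|^2=1$. Along $\gamma$, the coordinate $v_j$ is a
non-zero constant times $\psi_{\mu_j}/\psi_{\mu_3}$.

The singular orbits of the torus are the circles $v_j=0$, which $\gamma$ therefore
avoids. Orient them by $\zeta$, and orient $\mathcal S$ by $\zeta\wedge d\zeta$. The
linking number of $\gamma$ with $\{v_j=0\}$ is then the winding number of $v_j$,
namely ${\mathtt n}(\Theta_j-\Theta_3)$. This is ${\mathtt n}(x-y)$ for $j=2$, and
$-{\mathtt n}(x+2y)$ for $j=1$.
\end{proof}

\end{document}
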